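\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Nm}{{\rm Nm}}

\begin{document}

\title[Hodge-Weil classes and boundedness]
{Hodge-Weil classes on abelian fourfolds of discriminant $1$
and boundedness of semistable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Markman's theorem that the Hodge-Weil classes are
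algebraic on every abelian fourfold of Weil type of discriminant $1$, for every
imaginary quadratic field. Products of an abelian surface with its dual fill out
infinitely many divisors in one moduli space of such fourfolds. The two axes of a
very general such product determine a semistable sheaf of rank $2$, whose Hilbert
polynomial is the same for all of these divisors. The theorem follows from the
boundedness of semistable sheaves and the properness of the Quot scheme. No
hyperk\"ahler geometry, derived equivalences, or semiregularity is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Abelian fourfolds of Weil type}
Let $d$ be a positive integer and set $K:=\QQ(\sqrt{-d})\subset\CC$. Consider a
complex abelian fourfold $A$, an embedding $\eta:K\rightarrow\End(A)\otimes\QQ$,
and an ample class $h\in H^2(A,\ZZ)$. We call $(A,\eta,h)$ a {\em polarized
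abelian fourfold of Weil type} if $\eta(\sqrt{-d})^*h=dh$ and each of the two
eigenvalues of $\eta(\sqrt{-d})$ on $H^{1,0}(A)$ has multiplicity $2$. Regard $h$
as an alternating form on $H_1(A,\QQ)$. Then
\[
H(u,v):=h(u,\eta(\sqrt{-d})v)+\sqrt{-d}\,h(u,v)
\]
is a Hermitian form of signature $(2,2)$ on the $K$-vector space $H_1(A,\QQ)$
\cite[Lemma 5.2]{vG1}. The class of $\det H$ in $\QQ^*/\Nm(K^*)$ is the
{\em discriminant}.

Write $H^1(A,\CC)=W\oplus\overline{W}$, where $\eta(k)^*$ acts on $W$ as the
scalar $k$. The plane $\wedge^4W\oplus\wedge^4\overline{W}$ is the
complexification of a rational plane
\[
HW(A)=\wedge^4_KH^1(A,\QQ)\ \subset\ H^{2,2}(A,\QQ),
\]
whose elements are the {\em Hodge-Weil classes}. Our purpose is to give a simple
proof of the following theorem.

\begin{thm}[{Markman \cite[Theorem 1.5]{M1}}]
\label{thm-main}
For every imaginary quadratic field $K$ and every polarized abelian fourfold of
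Weil type $(A,\eta,h)$ of discriminant $1$, all classes in the three dimensional
space $\QQ h^2\oplus HW(A)$ are algebraic. Consequently, the very general such
fourfold satisfies the Hodge conjecture.
\end{thm}

The cases $K=\QQ(\sqrt{-1})$ and $K=\QQ(\sqrt{-3})$ are due to Schoen \cite{S1}.
Markman's proof, prompted by work of O'Grady \cite{OG1}, first computes the
monodromy of generalized Kummer varieties and then deforms a hyperholomorphic
sheaf along twistor paths. Floccari and Fu \cite{FF} found a proof through
singular varieties of OG6 type and the Kuga-Satake correspondence. Van Geemen and
Rapagnetta \cite{vGR} simplified it by deforming the fixed locus of a birational
involution of a sixfold of $K3^{[3]}$ type. Stronger results are known. Markman
\cite{M2} treats all discriminants, using Orlov's equivalence and the
semiregularity theorem on abelian sixfolds, and the preprint \cite{OA} treats
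eightfolds of split Weil type.

In the proof below no sheaf or subvariety has to be shown to deform. Besides the
classical theory of abelian varieties and their moduli, we need only Maruyama's
boundedness theorem and Grothendieck's Quot scheme. The results of \cite{M1} on
monodromy groups and on the Abel-Jacobi map are neither used nor reproved.

\subsection{A sheaf of rank $2$ on $X\times\hat{X}$}
We may assume that $d\geq3$, since replacing $d$ by $4d$ changes neither $K$ nor
the discriminant. Let $a$ be a positive integer and let $(X,\theta)$ be an abelian
surface with a polarization of type $(1,a^2+d)$. Let $(\hat{X},\hat{\theta})$ be
its dual and $\cP$ the Poincar\'e line bundle on $A:=X\times\hat{X}$. The class
\[
h:=\theta+\hat{\theta}-a\,c_1(\cP)
\]
is a polarization of Weil type of discriminant $1$, for an explicit action of
$\ZZ[\sqrt{-d}]$ on $A$. Its degree $\int_Ah^4=24d^2$ does not depend on $a$
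(Lemma \ref{lem-weil}).

Let $Z\subset A$ be the union of $X\times\{0\}$ and $\{0\}\times\hat{X}$. We will
see that there is a non-split extension
\begin{equation}
\label{eq-E}
0\rightarrow\cO_A\rightarrow E\rightarrow I_Z\otimes\cP\rightarrow0.
\end{equation}
To remove the first Chern class we pull back by multiplication by $2$ and set
\begin{equation}
\label{eq-F}
F:=[2]^*E\otimes\cP^{-2}.
\end{equation}

\begin{thm}[Section \ref{sec-sheaf}]
\label{thm-sheaf}
Assume that $\End(X)=\ZZ$.
\begin{enumerate}
\item\label{item-ss}
$F$ is torsion free and slope-semistable with respect to $h$.
\item\label{item-hilb}
If $L$ is a line bundle of class $2h$, then
$\chi(F\otimes L^m)=32(dm^2-3)^2$.
\item\label{item-weil}
The class $ch_2(F)$ is not orthogonal to $HW(A)$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof of Theorem \ref{thm-main}}
The degree of $h$ is fixed, so all the fourfolds $X\times\hat{X}$ belong to one
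four dimensional moduli space $\fM$ of finite type. The surface $X$ has three
moduli, so each value of $a$ contributes a divisor in $\fM$. These divisors are
distinct, and their union is therefore Zariski dense in some component of $\fM$.
By parts (\ref{item-ss}) and (\ref{item-hilb}) of Theorem \ref{thm-sheaf}, all the
sheaves $F$ appear in a single Quot scheme, which is proper over $\fM$. Hence every
fourfold in that component carries a sheaf with property (\ref{item-weil}). This
property implies that the Hodge-Weil classes are algebraic.

\subsection{Relation to earlier work}
The use of $X\times\hat{X}$ is taken from \cite{M1}. So is the class
$4c_2(E)-c_1(E)^2$, which is the value at $n=1$ of the formula for the Cayley class
in \cite[Prop. 11.2]{M1}. The sheaf $E$ is modeled on the sheaf considered there,
and (\ref{eq-E}) is an instance of the Serre construction. Schoen \cite{S2} had
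earlier started from a reducible surface in the square of an abelian surface. The
description by binary quadratic forms in Section \ref{sec-products} follows van
Geemen \cite[Sec. 3]{vG2}. A rank $2$ bundle on the complement of the $2$-torsion
points occurs also in \cite{vGR}, as a normal bundle; we have not compared it with
$F$.

Our proof of stability adapts the usual estimate for walls in the ample cone
\cite[Sec. 4.C]{HL}. O'Grady \cite{OG2} studies stable sheaves on a general
hyperk\"ahler variety by way of Noether-Lefschetz divisors, and the last step of
our argument is in the same spirit. What appears to be new is that the sheaves $F$
stay bounded as $a$ tends to infinity, and that this suffices for Theorem
\ref{thm-main}.

\subsection{Organization of the paper}
Section \ref{sec-notation} fixes notation and Section \ref{sec-standard} states the
standard facts we rely on. In Section \ref{sec-products} we compute intersection
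numbers on $X\times\hat{X}$ and construct its complex multiplication. Theorem
\ref{thm-sheaf} is proved in Section \ref{sec-sheaf} and Theorem \ref{thm-main} in
Section \ref{sec-proof}.

\section{Notation}
\label{sec-notation}
All schemes are of finite type over $\CC$ and points are closed points. The integer
$d\geq3$ is fixed throughout. A rational cohomology class is {\em algebraic} if it
is a rational linear combination of classes of subvarieties. Orthogonality in
$H^4(A)$ refers to the intersection pairing, and $[pt]$ is the class of a point. A
property holds at a {\em very general} point of an irreducible variety if it holds
outside a countable union of proper closed subvarieties.

The {\em slope} of a torsion free sheaf $G\neq0$ on a polarized fourfold $(A,h)$ is
$\int_Ac_1(G)h^3/{\rm rank}(G)$. The sheaf is {\em slope-stable} (resp.
{\em slope-semistable}) if every non-zero subsheaf of lower rank has smaller (resp.
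smaller or equal) slope.

\section{Hodge-Weil classes, moduli, and boundedness}
\label{sec-standard}
Nothing in this section is new. We recall a criterion for the algebraicity of
$HW(A)$, the moduli space of fourfolds of Weil type, and Maruyama's theorem.

\subsection{A criterion for algebraicity}

\begin{lem}
\label{lem-criterion}
Let $(A,\eta,h)$ be a polarized abelian fourfold of Weil type. If some algebraic
class $\gamma\in H^4(A,\QQ)$ is not orthogonal to $HW(A)$, then $HW(A)$ consists of
algebraic classes.
\end{lem}

\begin{proof}
Choose $k\in K^*$ such that $\eta(k)\in\End(A)$ and $k/\bar{k}$ is not a root of
unity. Then $\eta(k)^*$ acts on the summands of
\begin{equation}
\label{eq-eigenspaces}
H^4(A,\CC)=\bigoplus_{j=0}^4\wedge^jW\otimes\wedge^{4-j}\overline{W}
\end{equation}
by the five distinct scalars $k^j\bar{k}^{4-j}$. The complex span $C$ of the
algebraic classes is $\eta(k)^*$-invariant, so it contains each component of
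$\gamma$. The $j$-th summand pairs non-trivially only with the $(4-j)$-th. Hence
$\gamma$ has a non-zero component in one of the lines $\wedge^4W$ and
$\wedge^4\overline{W}$. Being invariant under complex conjugation, $C$ contains both
lines. Finally, a rational class in $C$ is algebraic.
\end{proof}

\subsection{The moduli space}
\label{sec-moduli}
Let $\fM$ be the moduli space of polarized abelian fourfolds of Weil type
$(A,\eta,h)$ satisfying
\begin{equation}
\label{eq-moduli}
\eta(\sqrt{-d})\in\End(A)\qquad\mbox{and}\qquad\int_Ah^4=24d^2,
\end{equation}
together with a level structure, by which we mean a basis of the $3$-torsion
subgroup. We use two classical properties of $\fM$.

\begin{enumerate}
\item[(M1)]
$\fM$ is a fine moduli space. It is smooth and quasi-projective of pure dimension
$4$; in particular it has finitely many components. The universal family
$\pi:\cA\rightarrow\fM$ carries a relatively ample line bundle $\cL$ of class $2h$
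on each fiber.
\item[(M2)]
Let $\fM^0$ be the component containing $(A_0,\eta_0,h_0)$. Every polarized abelian
fourfold of Weil type $(A,\eta,h)$ with the same field and discriminant is
$K$-equivariantly isogenous to a fiber of $\pi$ over $\fM^0$.
\end{enumerate}

We recall the reasons; see also \cite[proof of Theorem 4.8]{De} and
\cite[Sec. 5]{vG1}. Polarized abelian fourfolds of fixed degree with level structure
have a quasi-projective fine moduli scheme, and twice the universal polarization
comes from a line bundle \cite[Prop. 6.10, Theorem 7.9 and the remark after
it]{MFK}. The polarization $h\boxplus h$ of $A\times A$ restricts to the graph of
$\eta(\sqrt{-d})$ as $(1+d)h$. The graphs thus have a fixed Hilbert polynomial, and
so $\fM$ is again quasi-projective. The component $\fM^0$ is a quotient, by a freely
acting discrete group, of the domain $\Omega$ of $K$-linear complex structures on
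$H_1(A_0,\RR)$ polarized by $h_0$. The domain
$\Omega\cong U(2,2)/(U(2)\times U(2))$ is connected and four dimensional.

As for (M2), Hermitian forms over $K$ are classified by rank, signature, and
discriminant \cite{La}. So there is a $K$-linear isomorphism
$H_1(A,\QQ)\rightarrow H_1(A_0,\QQ)$ carrying $h$ to $h_0$. It carries the complex
structure of $A$ to a point of $\Omega$, and a multiple of it is the required
isogeny.

\subsection{Boundedness}

\begin{thm}[{Maruyama \cite{Ma}; see \cite[Theorem 3.3.7]{HL}}]
\label{thm-bounded}
Let $Y\rightarrow S$ be a smooth projective morphism with connected fibers between
schemes of finite type over $\CC$, let $\cL$ be a relatively ample line bundle, and
let $P$ be a polynomial. The slope-semistable torsion free sheaves with Hilbert
polynomial $P$ on the fibers form a bounded family. In particular, there is one
integer $m$ such that, for all these sheaves $G$, the sheaf $G\otimes\cL^m$ is
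globally generated and has no higher cohomology.
\end{thm}

\section{The product of an abelian surface and its dual}
\label{sec-products}
Fix an integer $a\geq1$ and set
\[
N:=a^2+d.
\]
Let $(X,\theta)$ be a polarized abelian surface of type $(1,N)$ and
$\varphi:X\rightarrow\hat{X}$ the associated isogeny. There is an isogeny
$\hat{\varphi}:\hat{X}\rightarrow X$ with $\hat{\varphi}\varphi=N$, and a
polarization $\hat{\theta}$ of type $(1,N)$ on $\hat{X}$ with
$\varphi^*\hat{\theta}=N\theta$ \cite[Sec. 14.4]{BL}. In particular,
$\int_X\theta^2=\int_{\hat{X}}\hat{\theta}^2=2N$. Set $A:=X\times\hat{X}$. Let $\cP$
be the Poincar\'e line bundle, trivial on both axes, and set $p:=c_1(\cP)$.

\subsection{Intersection numbers}
Given $x,y,z\in\CC$, set
\[
\beta(x,y,z):=x\theta+y\hat{\theta}+zp\in H^2(A,\CC),\qquad
q(\beta(x,y,z)):=Nxy-z^2.
\]
Let $b$ be the symmetric bilinear form with $b(\beta,\beta)=q(\beta)$.

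We identify $H_1(A,\QQ)$ with $H_1(X,\QQ)\otimes\QQ^2$ by means of the isogeny
$id\times\varphi:X\times X\rightarrow A$. The pullback of $p$ to $X\times X$ is
$\sigma^*\theta-pr_1^*\theta-pr_2^*\theta$, where $\sigma$ is the addition map.
Hence, as a bilinear form on $H_1(X,\QQ)\otimes\QQ^2$,
\begin{equation}
\label{eq-tensor}
\beta(x,y,z)=\theta\otimes B,\qquad
B:=\begin{pmatrix}x&z\\z&Ny\end{pmatrix}.
\end{equation}
Note that $q(\beta(x,y,z))=\det B$.

\begin{lem}
\label{lem-intersection}
\begin{enumerate}
\item\label{item-cone}
A real class $\beta(x,y,z)$ is ample (resp. nef) if and only if $B$ is positive
definite (resp. positive semi-definite).
\item\label{item-numbers}
Classes $\beta,\xi$ in the complex span of $\theta,\hat{\theta},p$ satisfy
\begin{gather*}
\int_A\beta^4=24q(\beta)^2,\qquad
\int_A\xi\beta^3=24q(\beta)b(\xi,\beta),\\
\int_A\xi^2\beta^2=8q(\xi)q(\beta)+16b(\xi,\beta)^2.
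\end{gather*}
\item\label{item-NS}
If $\End(X)=\ZZ$, then $\{\theta,\hat{\theta},p\}$ is a $\ZZ$-basis of $\NS(A)$, and
the isomorphism class of $A$ determines $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-cone}) The Hermitian form of $\theta\otimes B$ on the tangent space is
the tensor product of $B$ with the positive definite Hermitian form of $\theta$.

(\ref{item-numbers}) If $z=0$, then $\int_A\beta^4=6x^2y^2(2N)^2=24q(\beta)^2$. A
real symmetric matrix $B$ is diagonalized by an element of $SO(2)$, which preserves
both $\det B$ and the volume form of $H_1(X,\RR)\otimes\RR^2$. This proves the first
identity for real classes, and so for complex ones. Apply it to $\beta+t\xi$ and
compare the coefficients of $t$ and $t^2$ to get the other two.

(\ref{item-NS}) We have $\NS(A)\cong\NS(X)\oplus\NS(\hat{X})\oplus\End(X)$, where
$p$ corresponds to the identity of $X$. If $\End(X)=\ZZ$, the first two summands are
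cyclic, and so they are generated by the primitive classes $\theta$ and
$\hat{\theta}$. By part (\ref{item-numbers}), the quartic intersection form on
$\NS(A)$ determines $q$ up to sign. It thus determines the absolute value $N^2/4$ of
the Gram determinant of $b$.
\end{proof}

\subsection{Complex multiplication}
Set $h:=\beta(1,1,-a)$ and define an endomorphism of $A$ by
\[
\eta(\sqrt{-d})(u,v):=(au-\hat{\varphi}(v),\ \varphi(u)-av).
\]
Set $\omega:=-a+\sqrt{-d}$, so that $\omega\bar{\omega}=N$, and set
$\lambda:=\beta(1,\omega/\bar{\omega},\omega)$. Then
\begin{equation}
\label{eq-q-values}
q(h)=d,\qquad q(\lambda)=0.
\end{equation}

\begin{lem}
\label{lem-weil}
The triple $(A,\eta,h)$ is a polarized abelian fourfold of Weil type of discriminant
$1$ satisfying (\ref{eq-moduli}). The class $\lambda^2$ belongs to
$HW(A)\otimes\CC$.
\end{lem}

\begin{proof}
Identify $\QQ^2$ with $K$ by the basis $\{1,\omega\}$, so that
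$H_1(A,\QQ)=H_1(X,\QQ)\otimes_\QQ K$. We have $\sqrt{-d}\cdot1=a+\omega$ and
$\sqrt{-d}\cdot\omega=-N-a\omega$. Hence $\eta(\sqrt{-d})$ acts as multiplication by
$\sqrt{-d}$ on the factor $K$. The tangent space of $A$ is $T_0X\otimes_\QQ K$, so
both eigenvalues have multiplicity $2$.

The matrix $\left(\begin{smallmatrix}1&-a\\-a&N\end{smallmatrix}\right)$ attached to
$h$ by (\ref{eq-tensor}) is the Gram matrix of the norm form of $K$. So $h$ is ample,
$\eta(\sqrt{-d})^*h=dh$, and $\int_Ah^4=24d^2$. If $\Lambda\subset H_1(X,\QQ)$ is a
Lagrangian plane for $\theta$, then $h$, and hence $H$, vanishes on the two
dimensional $K$-subspace $\Lambda\otimes K$. In a suitable basis $H$ thus has a
matrix $\left(\begin{smallmatrix}0&M\\\overline{M}^t&*\end{smallmatrix}\right)$ with
$2\times2$ blocks, whose determinant is $\Nm(\det M)$. The discriminant is therefore
$1$.

The matrix $\left(\begin{smallmatrix}1&\omega\\\omega&\omega^2\end{smallmatrix}\right)$
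attached to $\lambda$ is the Gram matrix of the product $K\times K\rightarrow\CC$.
So the alternating form $\lambda$ is $K$-bilinear, which means that
$\lambda\in\wedge^2W$. Hence $\lambda^2\in\wedge^4W$.
\end{proof}

\section{A stable sheaf of rank $2$}
\label{sec-sheaf}
We prove Theorem \ref{thm-sheaf} in this section, keeping the notation of Section
\ref{sec-products}. The main point is the stability of $E$ (Proposition
\ref{prop-stable}).

\subsection{The extension and its Chern classes}
The union $Z$ of the two axes fits in the exact sequence
\begin{equation}
\label{eq-Z}
0\rightarrow\cO_Z\otimes\cP\rightarrow
\cO_{X\times\{0\}}\oplus\cO_{\{0\}\times\hat{X}}\rightarrow\CC_0\rightarrow0,
\end{equation}
where $\CC_0$ is the skyscraper sheaf at the origin. So $H^2(\cO_Z\otimes\cP)$ is two
dimensional, whereas $H^2(A,\cP)$ is one dimensional \cite[\S13]{Mu}. The exact
sequence
\[
H^2(A,\cP)\rightarrow H^2(\cO_Z\otimes\cP)\rightarrow H^3(I_Z\otimes\cP)
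\]
shows that $H^3(I_Z\otimes\cP)\neq0$. Its Serre dual is
$\Ext^1(I_Z\otimes\cP,\cO_A)$, so a non-split extension (\ref{eq-E}) exists. Choose
any one. The sheaf $E$ is torsion free of rank $2$, with $c_1(E)=p$ and
$c_2(E)=[Z]$. Set
\[
c:=4c_2(E)-c_1(E)^2=4[Z]-p^2.
\]
For $\beta=\beta(x,y,z)$ we have $\int_A[Z]\beta^2=2N(x^2+y^2)$, and
$\int_Ap^2\beta^2=16z^2-8q(\beta)$ by Lemma
\ref{lem-intersection}(\ref{item-numbers}). Substituting $z^2=Nxy-q(\beta)$ we get
\begin{equation}
\label{eq-c}
\int_Ac\,\beta^2=8N(x-y)^2+24q(\beta).
\end{equation}

\subsection{Stability}

\begin{prop}
\label{prop-stable}
If $\End(X)=\ZZ$, then $E$ is slope-stable with respect to $h$.
\end{prop}

\begin{proof}
Suppose not. Then there is an exact sequence
$0\rightarrow E'\rightarrow E\rightarrow E''\rightarrow0$, with $E'$ and $E''$
torsion free of rank $1$, such that the class
\[
\xi:=c_1(E')-c_1(E'')=2c_1(E')-p
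\]
satisfies $\int_A\xi h^3\geq0$. By Lemma \ref{lem-intersection}, this means that
$b(\xi,h)\geq0$. A torsion free sheaf of rank $1$ is the tensor product of a line
bundle with the ideal of a subscheme of codimension at least $2$, and its second
Chern class is the class of the codimension $2$ part of that subscheme. The Whitney
formula thus shows that
\begin{equation}
\label{eq-effective}
c+\xi^2=4c_2(E')+4c_2(E'')
\end{equation}
is the class of an effective cycle, possibly zero.

\smallskip
{\em Step 1: $c_1(E')=p-[D]$ for a non-zero effective divisor $D$.}
If the composition $E'\rightarrow I_Z\otimes\cP$ vanishes, then $E'=\cO_A$, since
$E''$ is torsion free. In that case $b(\xi,h)=b(-p,h)=-a<0$, contrary to our
assumption. So the composition is injective, and $c_1(E')=p-[D]$ with $D$ effective
or zero. Suppose that $D=0$. Then the cokernel $T$ of $E'\rightarrow I_Z\otimes\cP$
is supported in dimension at most $2$, and $\Ext^1(T,\cO_A)\cong H^3(T)^*$ vanishes.
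Hence
\[
\Ext^1(I_Z\otimes\cP,\cO_A)\rightarrow\Ext^1(E',\cO_A)
\]
is injective. But it annihilates the non-zero class of (\ref{eq-E}), as $E'$ lifts to
$E$. So $D\neq0$.

\smallskip
{\em Step 2: The class (\ref{eq-effective}) has negative degree for some ample
class.}
Effective divisors on $A$ are nef. By Lemma \ref{lem-intersection}, we have
$[D]=\beta(x,y,z)$ with integers $x,y\geq0$ and $z^2\leq Nxy$. As $[D]\neq0$, the
integer $s:=x+y$ is at least $1$. Set $r:=1-2z$, so that $\xi=\beta(-2x,-2y,r)$.

The class $h_t:=\beta(1,1,-t)$ is ample for $0\leq t\leq a$, since
$q(h_t)=N-t^2>0$. We have $h_a=h$ and
\[
b(\xi,h_t)=rt-Ns.
\]
The assumption $b(\xi,h)\geq0$ therefore reads $r\geq Ns/a$. It follows that
\[
q(\xi)=4Nxy-r^2\ \leq\ Ns^2-\frac{N^2s^2}{a^2}
\ =\ -d\,\frac{Ns^2}{a^2}\ <\ -d\ \leq\ -3.
\]
Take $t:=Ns/r$. Then $0<t\leq a$ and $b(\xi,h_t)=0$. Equation (\ref{eq-c}) and Lemma
\ref{lem-intersection}(\ref{item-numbers}) yield
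\[
\int_A(c+\xi^2)h_t^2=8q(h_t)\bigl(3+q(\xi)\bigr)<0.
\]
This contradicts the effectivity of (\ref{eq-effective}).
\end{proof}

\subsection{Proof of Theorem \ref{thm-sheaf}}
(\ref{item-ss}) Multiplication by $2$ is an \'etale Galois cover and $[2]^*h=4h$. So
$[2]^*E$ is torsion free. If it were not slope-semistable, its maximal destabilizing
subsheaf would be Galois invariant and would descend to a destabilizing subsheaf of
$E$, contradicting Proposition \ref{prop-stable} (cf. \cite[Lemma 3.2.2]{HL}).
Tensoring with a line bundle preserves slope-semistability.

(\ref{item-hilb}) The axes have trivial normal bundles, so (\ref{eq-E}) and
(\ref{eq-Z}) give
\[
ch(E)=1+e^p-[Z]+[pt].
\]
Now $[2]^*$ multiplies $H^k(A)$ by $2^k$, the product $p\cdot[Z]$ vanishes, and
$p^4=24[pt]$. Hence
\begin{equation}
\label{eq-chF}
ch(F)=e^{-2p}+e^{2p}-16[Z]+256[pt]=2-4c+288[pt].
\end{equation}
We have $\int_Ah^4=24d^2$, and $\int_Ac\,h^2=24d$ by (\ref{eq-q-values}) and
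(\ref{eq-c}). The Riemann-Roch theorem gives
\[
\chi(F\otimes L^m)=\int_Ach(F)e^{2mh}=32d^2m^4-192dm^2+288=32(dm^2-3)^2.
\]

(\ref{item-weil}) The class $\lambda^2$ belongs to $HW(A)\otimes\CC$, by Lemma
\ref{lem-weil}. Equations (\ref{eq-q-values}), (\ref{eq-c}), and (\ref{eq-chF}) give
\[
\int_Ach_2(F)\lambda^2=-32N(1-\omega/\bar{\omega})^2,
\]
which is non-zero because $\omega$ is not real. \qed

\section{Algebraicity of the Hodge-Weil classes}
\label{sec-proof}
We now let $a$ vary. We first show that the fourfolds of Section \ref{sec-products}
are Zariski dense in a component of $\fM$, and then prove Theorem \ref{thm-main}.

\subsection{Infinitely many divisors}
Let $\Sigma_a\subset\fM$ be the set of points whose underlying triple is that of Lemma
\ref{lem-weil}, for some $(X,\theta)$ of type $(1,a^2+d)$ with $\End(X)=\ZZ$. The
sets $\Sigma_a$, $a\geq1$, are pairwise disjoint, by Lemma
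\ref{lem-intersection}(\ref{item-NS}). Let $\Sigma$ be their union.

\begin{lem}
\label{lem-dense}
There is a connected component $\fM^0$ of $\fM$ in which $\Sigma\cap\fM^0$ is Zariski
dense.
\end{lem}

\begin{proof}
Let $S_a$ be a connected component of the fine moduli space of polarized abelian
surfaces of type $(1,a^2+d)$ with level structure. It is a smooth quasi-projective
threefold, and $\End(X)=\ZZ$ at its very general point. A level structure on $X$
determines one on $\hat{X}$, the dual basis for the Weil pairing. The formulas
defining $(X\times\hat{X},\eta,h)$ make sense in families, so they define a morphism
$f_a:S_a\rightarrow\fM$. Its fibers are countable, because an abelian fourfold
contains only countably many abelian surfaces, each with countably many
polarizations and level structures. The closure $R_a$ of $f_a(S_a)$ is thus an
irreducible threefold.

The image of $f_a$ contains a dense Zariski open subset of $R_a$, and the image of a
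proper subvariety of $S_a$ has dimension at most $2$. So the very general point of
$R_a$ belongs to $\Sigma_a$. As the $\Sigma_a$ are disjoint, the $R_a$ are pairwise
distinct, and all are contained in the Zariski closure of $\Sigma$. By (M1), some
component $\fM^0$ contains infinitely many of them. A proper closed subset of the
irreducible fourfold $\fM^0$ contains only finitely many irreducible closed
threefolds, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Set $P(m):=32(dm^2-3)^2$. By Theorem \ref{thm-sheaf}, the fiber of
$\pi:\cA\rightarrow\fM$ over each point of $\Sigma$ carries a slope-semistable
torsion free sheaf $F$ with Hilbert polynomial $P$ with respect to $\cL$, such that
$ch_2(F)$ is not orthogonal to the Hodge-Weil classes. By Theorem \ref{thm-bounded},
there is one integer $m$ such that each of these sheaves is a quotient of the
restriction of $(\cL^{-m})^{\oplus P(m)}$ to its fiber. Let
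\[
\rho:Q\rightarrow\fM
\]
be the relative Quot scheme of quotients of $(\cL^{-m})^{\oplus P(m)}$ with Hilbert
polynomial $P$. The morphism $\rho$ is projective \cite[Theorem 2.2.4]{HL}.

The universal quotient $\cF$ on $\cA\times_\fM Q$ is flat over $Q$, and $\pi$ is
smooth and projective. So $\cF$ has a finite locally free resolution, which restricts
to a resolution of $\cF_e$ for each $e\in Q$ \cite[Prop. 2.1.10]{HL}. The algebraic
classes $ch_2(\cF_e)$ are therefore the restrictions of one cohomology class on
$\cA\times_\fM Q$, and they form a section of the local system $\rho^*R^4\pi_*\QQ$.
The planes $HW(\cA_{\rho(e)})$ form a local subsystem, since $\eta(\sqrt{-d})$ is an
endomorphism of the whole family. The intersection pairing is locally constant as
well. It follows that
\[
Q':=\{e\in Q\ :\ ch_2(\cF_e)\mbox{ is not orthogonal to }HW(\cA_{\rho(e)})\}
\]
is a union of connected components of $Q$. Its image $\rho(Q')$ is thus Zariski
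closed. The image contains $\Sigma$, so it contains the component $\fM^0$ of Lemma
\ref{lem-dense}. By Lemma \ref{lem-criterion}, the Hodge-Weil classes are algebraic on
every fiber of $\pi$ over $\fM^0$.

Now let $(A,\eta,h)$ be any polarized abelian fourfold of Weil type with field $K$ and
discriminant $1$. The component $\fM^0$ contains points of $\Sigma$, and these have
discriminant $1$ by Lemma \ref{lem-weil}. So (M2) provides a $K$-equivariant isogeny
$g:A\rightarrow A'$ onto a fiber over $\fM^0$, and $HW(A)=g^*HW(A')$ consists of
algebraic classes. The class $h^2$ is algebraic too. It is a non-zero element of the
summand $j=2$ of (\ref{eq-eigenspaces}), so $\QQ h^2\oplus HW(A)$ is three
dimensional.

Finally, Weil showed that the ring of Hodge classes of the very general $(A,\eta,h)$
is generated by $h$ and $HW(A)$; see \cite{W} and \cite[Theorem 6.12]{vG1}. The Hodge
conjecture therefore holds for such $A$. \qed

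\end{document}
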